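\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Area}{Area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\crit}{\mathrm{crit}}

\title{Quantum length of SLE from a single first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\kappa\in(0,4]$, Powell and Sep\'ulveda proved that the $\sqrt\kappa$-quantum lengths of the two sides of an SLE$_\kappa$ curve are the same explicit multiple of Gaussian multiplicative chaos on its Minkowski content. We give a short proof of this theorem, including the constants and the case $\kappa=4$. We reduce it to the value of one number, the expected quantum length per unit of capacity time, and read this number off the drift of a Bessel process.
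\end{abstract}
\maketitle

\section{Introduction}

Sheffield's quantum zipper \cite{She16} describes a Liouville quantum gravity surface that is cut open along an independent Schramm--Loewner evolution (SLE). Each side of the cut acquires a length: one maps the slit domain to the half-plane $\HH$ and takes the boundary chaos of the transformed field. When the parameters are related by $\gamma=\sqrt\kappa$, the two lengths agree. This fact underlies the conformal welding of quantum surfaces and the mating of trees \cite{DMS21}.

Sheffield's proof, for $\kappa<4$, applies the ergodic theorem to a stationary process of quantum wedges. Benoist \cite{Ben18} adapted it to show that the common length is an unspecified multiple of a chaos measure on the Minkowski content of the curve, which was constructed in \cite{LS11,LR15}. The case $\kappa=4$ was taken up in \cite{HP21,MS23}. Powell and Sep\'ulveda \cite{PS26} then found a proof that avoids welding and determines the constant. They build a one-sided conformal version of Minkowski content, approximate it by measures that transform exactly under the Loewner maps, and prove that chaos is jointly continuous in its reference measure and its parameter. They reach $\kappa=4$ through a joint limit of curves, contents and fields as $\kappa\uparrow4$.

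This article gives a shorter proof of their theorem. It does not approximate the reference measure, does not need continuity of chaos in that measure, and takes no limit in $\kappa$. Besides standard properties of the free field and its chaos, the only substantial input is the theorem of Lawler and Rezaei \cite{LR15} on Minkowski content, which \cite{PS26} also uses.

\subsection{Results}
Throughout,
\[
\kappa\in(0,4],\qquad \gamma=\sqrt\kappa,\qquad Q=\frac2\gamma+\frac\gamma2,\qquad d=1+\frac\kappa8 .
\]
Let $\eta$ be an SLE$_\kappa$ from $0$ to $\infty$ in $\HH$, parametrised by half-plane capacity, with centred Loewner maps $f_t:\HH\setminus\eta[0,t]\to\HH$. Its Green's function is
\[
G(z)=c^*(2\Im z)^{d-2}(\sin\arg z)^{8/\kappa-1},\qquad c^*=2\Big(\int_0^\pi\sin^{8/\kappa}\theta\,d\theta\Big)^{-1}.
\]
Let $m_\eta$ be the deterministic multiple of the Minkowski content measure of $\eta$ for which $\E[m_\eta(dz)]=\frac12G(z)\,dz$. This is the reference measure of \cite{PS26}, where it is introduced as a one-sided conformal Minkowski content. Our proof does not use that description. So that nothing rests on \cite{PS26}, Appendix~\ref{s:app} shows that the one-sided approximations converge to $m_\eta$ in $L^1$. Their almost sure convergence, a separate result of \cite{PS26}, is neither needed nor reproved.

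Let $\Gamma$ be a free boundary Gaussian free field (GFF) on $\HH$, independent of $\eta$, with average zero on the unit semicircle. Write $h_\eps(z)$ for the circle average of a field $h$, or its semicircle average if $z\in\R$. The measures in the theorem are the limits in probability
\begin{gather}
\mu(dz)=\lim_{\eps\to0}\eps^{\gamma^2/8}e^{\frac\gamma2\Gamma_\eps(z)}\,m_\eta(dz),\label{e:mu}\\
\nu_h^\gamma(dx)=\lim_{\eps\to0}\eps^{\gamma^2/4}e^{\frac\gamma2h_\eps(x)}\,dx\quad(\gamma<2),\qquad
\nu_h^{\crit}=\lim_{\gamma\uparrow2}\frac{\nu_h^\gamma}{2(2-\gamma)}.\label{e:nu}
\end{gather}
For a conformal map $\varphi$ from $\HH$ into $\HH$ we put $h^\varphi=h\circ\varphi+Q\log|\varphi'|$, and we abbreviate $h^{\varphi}$ to $h^T$ when $\varphi=f_T^{-1}$.

\begin{thm}[{\cite[Theorem 1.2]{PS26}}]\label{t:main}
Let $T>0$. The measure $\mu$ is well defined, and almost surely, for all $0<r<s\le T$ and both choices of sign,
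\[
\mu(\eta[r,s])=
\begin{cases}
\dfrac{2}{(4-\kappa)(1-\frac\kappa8)}\;\nu^\gamma_{\Gamma^T}\big(f_T(\eta[r,s])\cap\R^\pm\big)&\text{if }\kappa<4,\\[3mm]
2\,\nu^{\crit}_{\Gamma^T}\big(f_T(\eta[r,s])\cap\R^\pm\big)&\text{if }\kappa=4.
\end{cases}
\]
Here $\R^+=[0,\infty)$, $\R^-=(-\infty,0]$, and $f_T(\eta[r,s])$ consists of the images of both sides of the arc.
\end{thm}

\subsection{Idea of proof}
By reflection it is enough to treat the right side. Add $\frac2\gamma\log|\cdot|$ to the field and, in effect, fix its additive constant at infinity. Let $\lambda$ be the expected length of the right side of $\eta[0,1]$ for this field.
\begin{enumerate}
\item The number $\lambda$ determines the expected length in every region. Under zipping, expected length enters $\HH$ at the origin at rate $\lambda$ and then moves as an explicit diffusion, so its density solves an ordinary differential equation in the angle.
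\item The expected length determines the length. The Markov property of SLE identifies its conditional mean given $\eta$ with $\lambda(1-\frac\kappa8)m_\eta$, suitably weighted. The Cameron--Martin theorem then identifies the length itself with $\lambda(1-\frac\kappa8)\mu$.
\item For $\kappa<4$, the interval $(0,x)$ has expected length $x^2/2$. Zipping moves its endpoint as a Bessel process $X$, and $X^2/2$ has drift $-(4-\kappa)/2$. What the boundary loses, the curve gains, so $\lambda=(4-\kappa)/2$.
\item For $\kappa=4$ the drift vanishes and the interval has infinite expected length. The same balance for moments of order $p\uparrow1$ gives $\lambda=1$.
\end{enumerate}

Several ingredients come from earlier work. The conditional mean in (2) and its covariance rule are due to Benoist \cite{Ben18}; see \cite{MS23} for $\kappa=4$. The martingale uniqueness argument is that of Lawler and Sheffield \cite{LS11}, and the last step of (2) is Shamov's uniqueness principle \cite{Sha16}. The letter \cite{DS11b} of Duplantier and Sheffield already contains the martingale $M$ of Section~\ref{s:reduction} and the densities $x\,dx$ and $(\sin\arg z)^{8/\kappa-2}dz$, and it states the identification with boundary length under a finiteness assumption. The use of moments in (4) is in the spirit of \cite{KP76,Gol91}. What we add is the balance in (1), (3) and (4), which proves the finiteness and links the two densities with the right constant.

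Section~\ref{s:prelim} collects the inputs. Section~\ref{s:reduction} carries out (1) and (2), and Sections~\ref{s:sub} and~\ref{s:crit} carry out (3) and (4).

\section{Preliminaries}\label{s:prelim}

\subsection{Free boundary Gaussian free field}\label{ss:gff}
The field $\Gamma$ is centred, with covariance
\[
K(z,z')+2\log^+|z|+2\log^+|z'|,\qquad\text{where }K(z,z')=-\log|z-z'|-\log|z-\bar z'|.
\]
We use the Cameron--Martin theorem and the following forms of the Markov property \cite{BP25}. First, $\Gamma$ is a Dirichlet GFF $\Gamma^0$ on $\HH$ plus an independent Gaussian harmonic function. Second, so is $\Gamma^0\circ\varphi$, for each deterministic conformal map $\varphi$ from $\HH$ into $\HH$. Third, if $D_1,D_2$ are disjoint half-discs centred on $\R$ and contained in the unit disc, then $\Gamma=\Gamma_i+g$ in $D_i$, where $\Gamma_1,\Gamma_2,g$ are independent and $g$ is a Gaussian harmonic function that extends by reflection across the two diameters.

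\subsection{Gaussian multiplicative chaos}\label{ss:gmc}
Write $\nu_h$ for $\nu_h^\gamma$ if $\gamma<2$, and for $\nu_h^{\crit}$ if $\gamma=2$. We take the limits \eqref{e:nu} along fixed sequences that converge almost surely for $\Gamma$, so that $\nu_h$ is a measurable function of $h$. The following facts are standard. See \cite{DS11a,BP25} for $\gamma<2$, and \cite[Section 4]{APS19} and \cite{DRSV14} for (B1) when $\gamma=2$.
\begin{itemize}
\item[(B1)] The limit $\nu_\Gamma$ exists in probability in the vague topology. It is an atomless Radon measure on $\R$, locally determined by $\Gamma$. If $\gamma<2$, then $\E[\nu_\Gamma(dx)]=dx$ on $(-1,1)$.
\item[(B2)] If $U\subset\R$ is open and $g$ is a continuous function on $\HH\cup U$, both possibly depending on $\Gamma$, then $\nu_{\Gamma+g}$ exists on $U$ and equals $e^{\gamma g/2}\nu_\Gamma$. One may also add $c\log|\cdot|$ to $g$, for $c>0$.
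\item[(B3)] If $\varphi$ is independent of $\Gamma$ and extends conformally across an interval $U$ with $\varphi(U)\subset\R$, then almost surely $\varphi_*(\nu_{\Gamma^\varphi}|_U)=\nu_\Gamma|_{\varphi(U)}$. By (B2), the same holds for $\Gamma+g$.
\end{itemize}
Property (B2) is immediate from \eqref{e:nu}. Property (B3) for $\gamma=2$ follows from the case $\gamma<2$ and (B2), since $Q\to2$ as $\gamma\uparrow2$.

In the bulk we use \cite[Theorem 1.1]{Ber17}: if a measure $m$ with compact support in $\HH$ satisfies $\iint|z-z'|^{-1}m(dz)m(dz')<\infty$, then its chaos with any parameter below $\sqrt2$ exists, and the integrals of continuous functions against its circle average approximations converge in $L^1$.

\subsection{SLE}\label{ss:sle}
The curve $\eta$ is simple and transient, and it meets $\R$ only at time $0$ \cite{RS05}. In particular $f_t^{-1}$ extends continuously to $\overline\HH$. Put $\F_t=\sigma(\eta[0,t])$. The curve $\eta^t=f_t(\eta(t+\cdot))$ is an SLE$_\kappa$ independent of $\F_t$. If $W$ is the driving function, then $\Im\eta(t)\le2\sqrt t$ and $|\Re\eta(t)|\le\sup_{s\le t}|W_s|$. A \emph{rectangle} will mean an open rectangle with compact closure in $\HH$.

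\begin{thm}[Lawler and Rezaei {\cite[Theorem 1.1, Sections 2.4 and 3]{LR15}}]\label{t:LR}
Almost surely, as $u\to0$, the measures $u^{d-2}\mathbf 1_{\{\dist(z,\eta)<u\}}dz$ converge vaguely to an atomless measure on $\eta$, which gives each arc $\eta[s,t]$ its finite $d$-dimensional Minkowski content. Its multiple $m_\eta$ has $\F_t$-measurable restriction to $\eta[0,t]$, and for each rectangle $D$,
\begin{equation}\label{e:LR}
\E\big[m_\eta(D\cap\eta(t,\infty))\mid\F_t\big]=\frac12\int_{D\setminus\eta[0,t]}|f_t'(z)|^{2-d}G(f_t(z))\,dz .
\end{equation}
Moreover, for $z,z'\in D$,
\begin{equation}\label{e:two}
\PP\big(\dist(z,\eta)<u,\ \dist(z',\eta)<u\big)\le C_D\,u^{2(2-d)}|z-z'|^{d-2}.
\end{equation}
\end{thm}

By \eqref{e:two} and Fatou's lemma, $\E\iint_{D\times D}|z-z'|^{-1}dm_\eta\,dm_\eta\le C\iint_{D\times D}|z-z'|^{d-3}dz\,dz'<\infty$. Since $\gamma/2<\sqrt2$, it follows that \emph{$\mu$ is well defined}, and that given $\eta$ the limit \eqref{e:mu} holds in $L^1$.

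Fix $T$ and define a Brownian motion $B$ by $\gamma B_s=W_T-W_{T-s}$. The reverse flow $Z_s=f_{T-s}\circ f_T^{-1}$ satisfies $Z_0(z)=z$, $Z_T=f_T^{-1}$ and
\begin{equation}\label{e:rev}
dZ_s=-\frac2{Z_s}\,ds+\gamma\,dB_s .
\end{equation}
For $z\in\HH$, It\^o's formula gives
\begin{equation}\label{e:ito}
d\log Z=-\frac{2+\kappa/2}{Z^2}\,ds+\frac\gamma Z\,dB,\qquad d\log Z'=\frac2{Z^2}\,ds,\qquad d\log\Im Z=\frac2{|Z|^2}\,ds .
\end{equation}

\subsection{SLE--GFF coupling}
For $p\ge0$ let
\[
h_p=\Gamma+\frac2\gamma\log|\cdot|-p\gamma\log^+|\cdot|,\qquad \xi(p)=2p+\frac\kappa4\,p(1-p).
\]
For $p$th moments of lengths, the last term of $h_p$ has the effect of fixing the additive constant at infinity. The next proposition is Sheffield's coupling \cite[Theorem 1.2]{She16} when $p=0$, and for general $p$ it is a form of the coupling for Liouville fields in \cite{Ang23}. The same short computation proves it for all $p$.

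\begin{propn}\label{p:coupling}
Let $F\ge0$ be measurable, with $F(h+c)=e^{p\gamma c/2}F(h)$ for all constants $c$. Then $\E F(h_p^T)=\E F(h_p)$. If $\varphi(z)=rz$ with $r>0$, then $\E F(h_p^\varphi)=r^{\xi(p)}\,\E F(h_p)$.
\end{propn}

\begin{proof}
Let $\varrho\in C_c^\infty(\HH)$ have integral $p\gamma/2$. In $\E e^{(h_p,\varrho)}$, the $\log^+$ terms from the mean and the covariance cancel. Pushing $\varrho$ forward preserves its integral, so for every deterministic $\varphi$,
\begin{equation}\label{e:laplace}
\E e^{(h_p^\varphi,\varrho)}=\exp\Big(\big(\tfrac2\gamma\log|\varphi|+Q\log|\varphi'|,\varrho\big)+\frac12\iint K(\varphi(z),\varphi(z'))\varrho(z)\varrho(z')\,dz\,dz'\Big).
\end{equation}
Substitute $\varphi=Z_s$ on the right. By \eqref{e:rev} and \eqref{e:ito},
\[
d\big(\tfrac2\gamma\log|Z|+Q\log|Z'|\big)=\Re\tfrac2Z\,dB,\qquad dK(Z(z),Z(z'))=-\Re\tfrac2{Z(z)}\,\Re\tfrac2{Z(z')}\,ds .
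\]
Thus the right side of \eqref{e:laplace} is a constant times the stochastic exponential of $\int(\Re\frac2Z,\varrho)\,dB$. The integrand is bounded because $\Im Z$ increases. Hence $\E e^{(h_p^T,\varrho)}=\E e^{(h_p,\varrho)}$.

Fix $\varrho_0\in C_c^\infty(\HH)$ with integral $1$, and consider the law of $h-(h,\varrho_0)$ under $e^{p\gamma(h,\varrho_0)/2}\,\PP$. We have just shown that this finite measure has the same Laplace transform for $h=h_p^T$ as for $h=h_p$. The integral of $F$ against it is $\E F(h)$, which proves the first claim. For $\varphi(z)=rz$, formula \eqref{e:laplace} gives $\E e^{(h_p^\varphi,\varrho)}=r^{\xi(p)}\E e^{(h_p,\varrho)}$, and the second claim follows in the same way.
\end{proof}

The case $p=0$ says that
\begin{equation}\label{e:shef}
h_0^T=\tilde\Gamma+\tfrac2\gamma\log|\cdot|+C,
\end{equation}
where $C$ is a random constant, and $\tilde\Gamma$ is a function of $\Gamma$ and $\eta[0,T]$ that has the law of $\Gamma$.

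\section{Reduction to a first moment}\label{s:reduction}

Let $h=\Gamma+g$, where $g$ is a possibly random continuous function on $\HH$. The right side of $\eta(0,T)$ is mapped by $f_T$ onto an open interval $U_T\subset\R^+$. By \eqref{e:shef}, the field $h^T$ is a GFF plus a continuous function on $\HH\cup U_T$. We can therefore push $\nu_{h^T}|_{U_T}$ forward to $\eta(0,T)$ by $f_T^{-1}$. These measures are consistent in $T$, by (B3) applied to $h^s$ and $f_s\circ f_T^{-1}$ for $s<T$. They define an atomless measure $\ell_{h,\eta}$ on $\eta$, the \emph{quantum length of the right side}. Its restriction to $\eta(0,t)$ depends only on $h$ and $\eta[0,t]$. By (B2) and the definition, for continuous $g'$,
\begin{equation}\label{e:ell}
\ell_{h+g',\eta}=e^{\gamma g'/2}\,\ell_{h,\eta},\qquad \ell_{h,\eta}|_{\eta(t,\infty)}=(f_t^{-1})_*\,\ell_{h^t,\eta^t}.
\end{equation}
Set
\[
\lambda=\E\big[\ell_{h_1,\eta}(\eta(0,1))\big].
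\]

\begin{propn}\label{p:reduction}
If $\lambda<\infty$, then almost surely $\ell_{\Gamma,\eta}=\lambda(1-\frac\kappa8)\,\mu$.
\end{propn}

\subsection{The conditional mean}
Call a field $h$ \emph{regular} if it is independent of $\eta$ and is the sum of a Dirichlet GFF $\Gamma^0$ and an independent continuous Gaussian function $g$ on $\HH$, not necessarily centred. Both $\Gamma$ and $h_1$ are regular. For regular $h$ define
\[
w_h(z)=\exp\Big(\frac\gamma2\E h(z)+\frac\kappa8\lim_{z'\to z}\big[\cov(h(z),h(z'))+\log|z-z'|\big]\Big)=(2\Im z)^{\kappa/8}\,\E e^{\gamma g(z)/2}.
\]
Since $\gamma Q/2-\kappa/8=d$, the first expression gives
\begin{equation}\label{e:w}
w_{h^\varphi}=|\varphi'|^d\,w_h\circ\varphi,\qquad w:=w_{h_1}=|z|\,(2\Im z)^{-\kappa/8}.
\end{equation}

Let $\sigma_\eta=(2\Im z)^{-\kappa/8}\,\E[\ell_{\Gamma^0,\eta}\mid\eta]$, a measure that could a priori be infinite. It has no atoms, and its restriction to $\eta[0,t]$ is $\F_t$-measurable. By the first identity in \eqref{e:ell},
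\begin{equation}\label{e:mean}
\E[\ell_{h,\eta}\mid\eta]=w_h\,\sigma_\eta\qquad\text{for every regular }h .
\end{equation}
Given $\F_t$, the field $(\Gamma^0)^t$ is regular for the curve $\eta^t$, by Section~\ref{ss:gff}. Take conditional expectations in the second identity in \eqref{e:ell} and use \eqref{e:w} and \eqref{e:mean}. This gives the first of the identities
\begin{equation}\label{e:cov}
\sigma_\eta|_{\eta(t,\infty)}=(f_t^{-1})_*\big(|(f_t^{-1})'|^d\,\sigma_{\eta^t}\big),\qquad \sigma_{r\eta}(r\,\cdot)=r^d\sigma_\eta .
\end{equation}
The second follows in the same way, with a dilation in place of $f_t^{-1}$ and (B3) in place of \eqref{e:ell}.

\begin{lemma}\label{l:intensity}
If $\lambda<\infty$, then $\E[\sigma_\eta(dz)]=\lambda(1-\frac\kappa8)\cdot\frac12G(z)\,dz$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:reduction} assuming Lemma \ref{l:intensity}]
Put $c=\lambda(1-\frac\kappa8)$. By \eqref{e:cov}, the lemma and a change of variables, $\sigma_\eta$ satisfies \eqref{e:LR} with the right side multiplied by $c$. So for each rectangle $D$, the process
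\[
t\mapsto(\sigma_\eta-c\,m_\eta)(D\cap\eta[0,t])
\]
is a martingale. It is continuous, has finite variation and starts at $0$, so it vanishes. Taking rectangles with rational corners, we get $\sigma_\eta=c\,m_\eta$ almost surely.

Now condition on $\eta$, fix $\psi\in C_c(\HH)$, and put $Y=\ell_{\Gamma,\eta}(\psi)-c\,\mu(\psi)$. Weighting the law of $\Gamma$ by $e^{(\Gamma,\varrho)}$, for $\varrho\in C_c^\infty(\HH)$, adds a deterministic continuous function $g$ to $\Gamma$. Under the weighted law, the mean of $\ell_{\Gamma,\eta}$ is $e^{\gamma g/2}w_\Gamma\sigma_\eta$ by \eqref{e:mean}. The mean of $\mu$ is $e^{\gamma g/2}w_\Gamma m_\eta$, by the $L^1$ convergence in \eqref{e:mu}. Hence $\E[Ye^{(\Gamma,\varrho)}\mid\eta]=0$ for all $\varrho$. Since $Y$ is now a function of $\Gamma$, uniqueness of Laplace transforms gives $Y=0$. A countable family of functions $\psi$ finishes the proof.
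\end{proof}

\subsection{The expected length}
\begin{proof}[Proof of Lemma \ref{l:intensity}]
Let $I_t=\E[w\,\sigma_\eta|_{\eta(0,t)}]$, which increases to $I=\E[w\,\sigma_\eta]$ as $t\to\infty$. By \eqref{e:mean}, $I_1$ is a measure on $\HH$ of mass $\lambda$. By \eqref{e:w}, \eqref{e:cov} and the scale invariance of SLE,
\begin{equation}\label{e:scale}
I_t(\psi)=t\,I_1\big(\psi(\sqrt t\,\cdot)\big).
\end{equation}

\emph{Step 1: transport.} For $z\in\HH$ put $M_s=|Z_s'(z)|^d\,w(Z_s(z))/w(z)$. By \eqref{e:ito}, $dM=\gamma M\,\Re(1/Z)\,dB$, and $|1/Z|\le1/\Im z$. By Girsanov's theorem, $P_s\psi(z)=\E[M_s\psi(Z_s(z))]$ is the semigroup of the diffusion in $\HH$ with generator
\[
\LL=\frac\kappa2\,\partial_x^2+\frac{(\kappa-2)x\,\partial_x+2y\,\partial_y}{x^2+y^2},\qquad z=x+iy .
\]
Since $\eta^s$ is independent of $f_s^{-1}$, which has the law of $Z_s$, \eqref{e:cov} gives
\begin{equation}\label{e:transport}
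I_{s+t}(\psi)=I_s(\psi)+I_t(P_s\psi)\qquad\text{for bounded }\psi .
\end{equation}
Let $\psi$ be smooth, bounded together with its first two derivatives, and zero on $\{y\le\eps\}$. If $s\le\eps^2/4$, then $I_s$ is carried by $\{y\le\eps\}$. Using \eqref{e:transport}, Dynkin's formula and \eqref{e:transport} again, we get
\[
I_{t+s}(\psi)-I_t(\psi)=I_t(P_s\psi-\psi)=\int_0^sI_t(P_r\LL\psi)\,dr=\int_0^sI_{t+r}(\LL\psi)\,dr .
\]
Sum these increments over a partition of $[0,T]$, divide by $T$ and use \eqref{e:scale}:
\begin{equation}\label{e:balance}
I_1\big(\psi(\sqrt T\,\cdot)\big)=\frac1T\int_0^TI_t(\LL\psi)\,dt .
\end{equation}
First take $\psi=\chi(y)$, where $\chi$ increases from $0$ to $1$ and $\chi'\in C_c^\infty(0,\infty)$. Then $\LL\psi\ge0$, and letting $T\to\infty$ in \eqref{e:balance} gives
\begin{equation}\label{e:flux}
\int_\HH\frac{2y\chi'(y)}{x^2+y^2}\,I(dz)=\lambda .
\end{equation}
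In particular $I$ is finite on compact subsets of $\HH$. Next take $\psi\in C_c^\infty(\HH)$. The same limit gives $I(\LL\psi)=0$.

\emph{Step 2: solving the equation.} By \eqref{e:scale}, $I(r\,\cdot)=r^2I$. So in the coordinates $y$ and $v=x/y$ we have $I=y\,dy\,\Pi(dv)$ for a Radon measure $\Pi$ on $\R$. For $\psi=a(y)b(v)$, with $a\in C_c^\infty(0,\infty)$ and $b\in C_c^\infty(\R)$,
\[
\LL\psi=\frac{a(y)}{y^2}\Big(\frac\kappa2b''(v)+\frac{(\kappa-4)v}{1+v^2}\,b'(v)\Big)+\frac{2a'(y)\,b(v)}{y(1+v^2)} .
\]
The last term integrates to zero against $y\,dy$. Thus $I(\LL\psi)=0$ says that the distribution $\frac\kappa2\Pi'-\frac{(\kappa-4)v}{1+v^2}\Pi$ is constant. Hence $\Pi$ has a density of the form
\[
(1+v^2)^{1-4/\kappa}\Big(c_0+c_1\int_0^v(1+s^2)^{4/\kappa-1}\,ds\Big).
\]
The integral tends to $\pm\infty$ as $v\to\pm\infty$, and $\Pi\ge0$, so $c_1=0$. Therefore $I(dz)=c_0(\sin\arg z)^{8/\kappa-2}dz$. Now \eqref{e:flux} and an integration by parts give
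\[
\lambda=2c_0\int_0^\pi\sin^{8/\kappa-2}\theta\,d\theta=\frac{2c_0}{1-\kappa/8}\int_0^\pi\sin^{8/\kappa}\theta\,d\theta=\frac{4c_0}{c^*(1-\kappa/8)} .
\]
Since $\frac12wG=\frac{c^*}4(\sin\arg z)^{8/\kappa-2}$, we conclude that $I(dz)=\lambda(1-\frac\kappa8)\cdot\frac12wG\,dz$.
\end{proof}

\section{Subcritical quantum length}\label{s:sub}

\begin{propn}\label{p:sub}
If $\kappa<4$, then $\lambda=(4-\kappa)/2$.
\end{propn}

We first derive an identity valid for all $\kappa\le4$. Fix $T=1$, $x>0$ and $p\in[\frac12,1]$, and write $\xi=\xi(p)\in(1,2]$. Let $X$ be the solution of \eqref{e:rev} started from $x$ and absorbed at $0$, and let $\tau$ be the minimum of $T$ and the absorption time. The map $f_T^{-1}$ sends $(0,x)$ onto an arc of $\eta$ followed by the possibly empty interval $(0,X_T)$. By \eqref{e:shef}, the measure $\nu_{h_p^T}$ is finite and atomless on $(0,x)$. So (B3) gives
\[
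\nu_{h_p^T}((0,x))=L_p+N_p,\qquad L_p=\ell_{h_p,\eta}\big(f_T^{-1}((0,x))\big),\qquad N_p=\nu_{h_p}((0,X_T)).
\]
As $x\to\infty$ we have $\E\tau\to1$, and $\E L_1\uparrow\lambda$ by monotone convergence. Let
\[
n_p=\E\big[\nu_{h_p}((0,1))^p\big]=\E\Big[\Big(\int_0^1y\,\nu_\Gamma(dy)\Big)^p\Big],
\]
and suppose that $n_p<\infty$. Proposition~\ref{p:coupling} gives $\E[(L_p+N_p)^p]=n_px^\xi$. Since $X$ is independent of $\Gamma$, it also gives $\E[N_p^p]=n_p\,\E[X_T^\xi]$. Subtract, and apply It\^o's formula to $X^\xi$. The stochastic integral has mean zero because $0\le X_s\le x+\gamma\sup_{r\le T}B_r$. We obtain
\begin{equation}\label{e:key}
\E\big[(L_p+N_p)^p-N_p^p\big]=n_p\big(x^\xi-\E[X_T^\xi]\big)=n_p\,\xi\Big(2-\frac\kappa2(\xi-1)\Big)\,\E\int_0^\tau X_s^{\xi-2}\,ds .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:sub}]
Take $p=1$. Then $\xi=2$, and $n_1=\frac12$ by (B1). So \eqref{e:key} reads $\E L_1=\frac{4-\kappa}2\,\E\tau$. Let $x\to\infty$.
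\end{proof}

\section{Critical quantum length}\label{s:crit}

\begin{propn}\label{p:crit}
If $\kappa=4$, then $\lambda=1$.
\end{propn}

\begin{proof}[Proof of Theorem \ref{t:main}]
We saw in Section~\ref{ss:sle} that $\mu$ is well defined. By definition,
\[
\ell_{\Gamma,\eta}(\eta[r,s])=\nu_{\Gamma^T}\big(f_T(\eta[r,s])\cap\R^+\big).
\]
This includes $s=T$, since $\nu_{\Gamma^T}$ has no atom at $0$ by \eqref{e:shef} and (B2). Propositions~\ref{p:reduction}, \ref{p:sub} and~\ref{p:crit} now give the theorem for $\R^+$. The reflection $z\mapsto-\bar z$ preserves the law of $(\Gamma,\eta)$, exchanges the two sides, and commutes with the constructions of $\mu$ and $\nu$. This gives the theorem for $\R^-$.
\end{proof}

The proof of Proposition~\ref{p:crit} uses one fact about critical chaos, in which no curve appears.

\begin{lemma}\label{l:moment}
If $\gamma=2$, then $n_p<\infty$ for $p\in[\frac12,1)$, and $(1-p)\,n_p\to\frac14$ as $p\uparrow1$.
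\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:crit} assuming Lemma \ref{l:moment}]
For $\kappa=4$, the right side of \eqref{e:key} is
\[
2\xi(2-p)\cdot(1-p)n_p\cdot\E\int_0^\tau X_s^{\xi-2}\,ds .
\]
As $p\uparrow1$ this tends to $\E\tau$. Indeed $\xi\to2$, and $X^{\xi-2}\le1+X^{\xi(1/2)-2}$, which is integrable by \eqref{e:key} with $p=\frac12$.

For the left side, put $R=1\vee\sup_{t\le1}|\eta(t)|$, so that $\E R^2<\infty$. Since $h_p=h_1+2(1-p)\log^+|\cdot|$, we have $L_1\le L_p\le R^{2(1-p)}L_1$ and $N_p\to N_1$. Hence $(L_p+N_p)^p-N_p^p\to L_1$ almost surely, and
\[
0\le(L_p+N_p)^p-N_p^p\le L_p^p\le R^2+L_1 .
\]
Fatou's lemma shows that $\E L_1<\infty$, and dominated convergence then gives $\E L_1=\E\tau$. Let $x\to\infty$.
\end{proof}

Lemma~\ref{l:moment} expresses the known $1/t$ tail of critical chaos \cite{BKNSW15,Won19}. We prove it directly from \eqref{e:nu}. The splitting into two halves and the quantity $\E H_1$ below appear in \cite{BKNSW15}; we evaluate the latter by letting $\gamma\uparrow2$.

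\begin{proof}[Proof of Lemma \ref{l:moment}]
In this proof $\gamma$ varies in $[1,2]$, and constants do not depend on it. Let $\bar\nu=\nu_\Gamma^\gamma/(2(2-\gamma))$ for $\gamma<2$, and $\bar\nu=\nu_\Gamma^{\crit}$ for $\gamma=2$. Put $A=\bar\nu((0,\frac12))$ and $A'=\bar\nu((-\frac12,0))$. By (B1), the pair $(A,A')$ converges in probability to its critical value as $\gamma\uparrow2$.

In the unit half-disc the covariance of $\Gamma$ is $K$. It is invariant under real translations, and $K(rz,rz')=K(z,z')+2\log(1/r)$. So for $r\le1$, the field $\Gamma(r\,\cdot)$ there has the law of $\Gamma$ plus an independent centred Gaussian constant of variance $2\log(1/r)$. If $F\ge0$ is a functional of measures on $(-1,1)$ that is homogeneous of degree $s$, then (B2) and (B3) give
\begin{equation}\label{e:exact}
\E F(\bar\nu(r\,\cdot))=r^{\zeta(s)}\,\E F(\bar\nu),\qquad\zeta(s)=1-(1-s)\Big(1-\frac{s\gamma^2}4\Big).
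\end{equation}

For $p\in[\frac12,1)$ and $a,b\ge0$ define
\[
H_p(a,b)=\frac{a^p+b^p-(a+b)^p}{1-p},\qquad H_1(a,b)=\lim_{p\uparrow1}H_p(a,b).
\]
These functions are continuous, and $0\le H_p(a,b)\le C(ab)^{p/2}$ uniformly in $p$. To see this, scale so that $a+b=1$ and use $H_p\le a^p\log\frac1a+b^p\log\frac1b$. By \eqref{e:exact} and translation invariance, $\E[(A+A')^p]=2^{\zeta(p)}\E[A^p]$. Thus, whenever $p<1$ and $\E[A^p]<\infty$,
\begin{equation}\label{e:halves}
\E H_p(A,A')=\frac{2-2^{\zeta(p)}}{1-p}\,\E[A^p].
\end{equation}

\emph{Step 1: $\E[(AA')^q]\le C\,\E[A^q]^2$ for $q\in[\frac14,\frac34]$.} Let $A_k$ and $A_k'$ be the masses of $2^{-k}(\frac14,\frac12)$ and of its mirror image. Then $AA'\le\sum_{k\ge0}\sum_{j\ge k}(A_kA_j'+A_k'A_j)$. By subadditivity in $k$, symmetry and \eqref{e:exact},
\[
\E[(AA')^q]\le2\sum_{k\ge0}2^{-k\zeta(2q)}\,\E[(A_0A')^q]\le C\,\E[(A_0A')^q],
\]
since $\zeta(2q)\ge\frac12$. Apply the Markov property in the half-discs with diameters $(\frac18,\frac58)$ and $(-\frac58,\frac18)$. Let $S$ be the maximum of the absolute value of the harmonic part on $[\frac14,\frac12]\cup[-\frac12,0]$; it has all exponential moments. By (B2), the masses $A_0$ and $A'$ are within a factor $e^S$ of variables $\tilde A_0$ and $\tilde A'$, with $\tilde A_0,\tilde A',S$ independent. Therefore
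\[
\E[(A_0A')^q]\le\E[e^{2qS}]\,\E[\tilde A_0^q]\,\E[(\tilde A')^q]\le\frac{\E[e^{2qS}]}{\E[e^{-qS}]^2}\,\E[A^q]^2 .
\]

\emph{Step 2: for $p\in[\frac12,1)$, $\E[A^p]$ stays bounded as $\gamma\uparrow2$.} For $\gamma<2$ this moment is finite, and $1-\zeta(p)\ge(1-p)^2$. So \eqref{e:halves}, Step 1 and the Cauchy--Schwarz inequality give, for every $t>0$,
\[
\E[A^p]\le C_p\,\E[A^{p/2}]^2\le2C_p\big(t^p+\PP(A>t)\,\E[A^p]\big).
\]
As $A$ converges in probability, we can choose $t$ such that $2C_p\PP(A>t)\le\frac12$ for all $\gamma$ near $2$. This proves the claim.

\emph{Step 3: the limit.} For $\gamma<2$, let $p\uparrow1$ in \eqref{e:halves}, using $H_p\le C(1+A+A')$ and $\E A=1/(4(2-\gamma))$:
\[
\E H_1(A,A')=2\log2\cdot\Big(1-\frac{\gamma^2}4\Big)\E A=\frac{(2+\gamma)\log2}8 .
\]
By Steps 1 and 2, $\E[(AA')^{3/4}]$ is bounded as $\gamma\uparrow2$, so $H_1(A,A')\le C(AA')^{1/2}$ is uniformly integrable. From now on take $\gamma=2$. We have shown that $\E H_1(A,A')=\frac12\log2$. Fatou's lemma shows that $\E[(AA')^{3/4}]$ is finite, and so is $\E[A^p]$ for $p<1$. Hence $\E H_p(A,A')\to\frac12\log2$ as $p\uparrow1$, by dominated convergence. The factor in \eqref{e:halves} is now asymptotic to $2(1-p)\log2$, so $(1-p)\E[A^p]\to\frac14$.

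Finally, let $Y_k=\bar\nu((\frac{k-1}n,\frac kn))$ for $1\le k\le n$. By \eqref{e:exact}, $(1-p)\E[Y_k^p]\to\frac1{2n}$. Concavity and subadditivity give
\[
n^{p-1}\sum_{k=1}^n\Big(\frac{k-1}n\Big)^p\E[Y_k^p]\le n_p\le\sum_{k=1}^n\Big(\frac kn\Big)^p\E[Y_k^p].
\]
So $n_p$ is finite, and all limit points of $(1-p)n_p$ lie in $[\frac{n-1}{4n},\frac{n+1}{4n}]$. Let $n\to\infty$.
\end{proof}

\appendix
\section{One-sided conformal Minkowski content}\label{s:app}

This appendix serves only to match our definition of $m_\eta$ with the one in \cite{PS26}. Let $R_t(z)$ be the conformal radius of $\HH\setminus\eta[0,t]$ seen from $z$, and put $R_\infty(z)=\CR(z,\HH\setminus\eta)$. Let $E_u$ be the set of $z$ that lie to the right of $\eta$ and have $R_\infty(z)<u$. The left side is symmetric.

\begin{propn}
For every rectangle $D$, we have $u^{d-2}\Area(D\cap E_u)\to m_\eta(D)$ in $L^1$ as $u\to0$.
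\end{propn}

\begin{proof}
Let $\theta_u$ be the value of $\arg f_t(z)$ when $R_t(z)$ reaches $u$. We use the standard one-point estimate (\cite[Section 2.3]{LW13}, \cite[Theorem 2.3 and Section 4.1]{LR15}): $u^{d-2}\PP(R_\infty(z)<u)\le CG(z)$ for $u\le\Im z$, and for bounded measurable $b$,
\begin{equation}\label{e:one}
u^{d-2}\,\E\big[b(\theta_u);R_\infty(z)<u\big]\to\frac12G(z)\int_0^\pi b(\theta)\sin\theta\,d\theta .
\end{equation}
Following \cite{PS26}, let $b(\theta)$ be the probability that a point of argument $\theta$ lies to the right of $\eta$. Then $b(\theta)+b(\pi-\theta)=1$, so the Markov property gives $u^{d-2}\PP(z\in E_u)\to\frac12G(z)$.

Assume $2u<\dist(D,\R)$. For $t\in[0,\infty]$ let $V_t$ be the $2u$-neighbourhood of $\eta[0,t)$, and put
\[
J^u_t=u^{d-2}\Area(D\cap E_u\cap V_t),\qquad J_t=m_\eta(D\cap\eta[0,t)).
\]
Points of $D\cap E_u$ lie within distance $u$ of $\eta$. Hence $J_\infty^u$ is the quantity in the statement, and by \eqref{e:two} all the $J_t^u$ are bounded in $L^2$. We make two claims for each fixed $t<\infty$.

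\emph{(i) $\E[J^u_\infty-J^u_t\mid\F_t]\to\E[J_\infty-J_t\mid\F_t]$ in $L^1$.} For $z\in D\setminus V_t$ we have $R_t(z)\ge2u$. So the one-point estimate for $\eta^t$ shows that $u^{d-2}\PP(z\in E_u\mid\F_t)$ converges to $\frac12|f_t'(z)|^{2-d}G(f_t(z))$ and is dominated by a multiple of this limit. Now use \eqref{e:LR}.

\emph{(ii) $J^u_t-\E[J^u_t\mid\F_t]\to0$ in $L^1$.} Define $\tilde J_t^u$ like $J_t^u$, with $E_u$ replaced by the $\F_t$-measurable set $\tilde E_u=\{R_t<u,\ \Re f_t>0\}$. Fix $\eps>0$, and let $O$ be the closed $\eps$-disc about $\eta(t)$. As $u\to0$, the set $f_t(D\cap V_t\setminus O)$ approaches a compact subset of $\R\setminus\{0\}$, which is at positive distance from $\eta^t$. So for small $u$, on $D\cap V_t\setminus O$, we have $R_\infty\ge(1-\eps)R_t$, and the side of $\eta$ is given by the sign of $\Re f_t$. There $E_u$ and $\tilde E_u$ differ only where $(1-\eps)u\le R_\infty<u$. By \eqref{e:one}, this set contributes $O(\eps)$ in expectation as $u\to0$. By Theorem~\ref{t:LR}, the disc contributes at most $Cm_\eta(O)$ in the limit, and this tends to $0$ with $\eps$. Thus $J_t^u-\tilde J_t^u\to0$ in probability. It is bounded in $L^2$, so (ii) follows.

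By (i) and (ii), the martingale $\E[J_\infty^u-J_\infty\mid\F_t]$ differs from $J_t^u-J_t$ by $o(1)$ in $L^1$, for each $t$. Take $0=t_0<\dots<t_n=T$, and write $\Delta_k$ for the increment over $[t_{k-1},t_k]$. Davis' inequality gives
\[
\limsup_{u\to0}\E|J_T^u-J_T|\le C\limsup_{u\to0}\E\Big[\Big(\sum_k(\Delta_kJ^u-\Delta_kJ)^2\Big)^{1/2}\Big].
\]
By Theorem~\ref{t:LR}, almost surely $\limsup_u\Delta_kJ^u\le Cm_\eta(\eta[t_{k-1},t_k])$ and $\limsup_uJ_\infty^u\le Cm_\eta(\overline D)$. By uniform integrability, the right side above is at most
\[
C\,\E\Big[\big(m_\eta(\overline D)\,(\omega\wedge m_\eta(\overline D))\big)^{1/2}\Big],\qquad\omega=\max_km_\eta(\eta[t_{k-1},t_k]).
\]
This tends to $0$ with the mesh, by dominated convergence. So $J_T^u\to J_T$ in $L^1$. Finally, (i) gives $\limsup_u\E|J_\infty^u-J_\infty|\le2\,\E[J_\infty-J_T]$, which tends to $0$ as $T\to\infty$.
\end{proof}

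\end{document}
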